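# Bautin points and strain bursts in a model for steps on the creep curve

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-variable dislocation model of Ananthakrishna and Sahoo for steps on the creep curve. Its Ginzburg-Landau equation is known up to seventh order, but the signs of the coefficients were found numerically, and part of the subcritical domain has remained out of reach. We give the cubic coefficient in closed form for all parameter values. When the reactivation parameter $b$ is small, we prove that the transition changes between supercritical and subcritical exactly three times. We locate the three points and show that the quintic term is stabilizing at each. In the subcritical domain where the truncated expansions failed, we prove that the unstable state has no periodic solution whose size stays bounded as $b\to0$. We construct instead a stable solution of amplitude of order $1/b$, with explicit step size and period. It persists over a hysteresis interval, and also for some solute concentrations at which the steady state is never unstable.

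## 1. Introduction

Under constant load, some metals elongate in a sequence of steps rather than smoothly. Ananthakrishna & Sahoo [1981] explained this by a Hopf bifurcation in a model with three dislocation densities. Valsakumar & Ananthakrishna [1983] obtained approximate amplitudes, periods and step sizes by treating the limit cycle as a relaxation oscillation. The slow manifold of a four-variable extension was later described by Rajesh & Ananthakrishna [2000].

The nature of the transition was examined by Bekele & Ananthakrishna [1998], who eliminated one variable and derived a quintic Ginzburg-Landau equation. At $b=10^{-4}$ they found a supercritical bifurcation for $0.4713<a<0.512$, where $a$ measures the solute concentration, and a subcritical one elsewhere. For $a>0.512$, no truncation up to the ninth power gave a bounded solution. Their sequel [Bekele & Ananthakrishna, 1997], which appeared in print first, is the closest work to ours. It keeps all three variables, goes to seventh order and evaluates the coefficients numerically. It finds a subcritical region on each side of $a=1/2$, part of which even the septic equation does not describe.

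The purpose of this paper is to determine the nature of the transition in the full model by proof, and to find the steps in the domain where the expansions failed.

The principal results are the following.

1. The real part of the cubic coefficient is an explicit elementary expression on the whole threshold surface (Proposition 1).
2. For small $b$ it has exactly three zeros, called Bautin points, and all three are nondegenerate (Theorem 1). The central supercritical window runs from $a\approx0.4474$ to $a\approx\frac12+\varphi(b/4)^{1/3}$, where $\varphi$ is the golden ratio.
3. For $a>1/2$ the unstable state has no cycle of bounded size as $b\to0$ (Proposition 2). A stable burst solution exists instead, and it survives well outside the instability domain (Theorem 2).

Section 2 recalls the model. Section 3 treats the amplitude equation, and Section 4 the large steps. Section 5 compares the results with earlier work and with experiments, and Section 6 summarizes. The longer proofs are in the appendices.

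## 2. The Model and Its Instability Domain

The scaled densities $x,y,z$ of mobile, immobile and solute-laden dislocations obey

$$\dot x=(1-a)x-bx^2-xy+y,\qquad \dot y=b(bx^2-xy-y+az),\qquad \dot z=c(x-z).\tag{1}$$

The dot denotes $d/d\tau$, the parameters are positive, and $b$ is the $b_0$ of the earlier papers. The strain rate is proportional to $x$. With $m=1-a$, $X=bx$ and $Z=bz$,

$$\dot X=mX-X^2-(X-b)y,\qquad \dot y=X^2-(X+b)y+aZ,\qquad \dot Z=c(X-Z).\tag{2}$$

The positive steady state is $X=Z=p$, $y=\frac12$, where $2p^2+(2a-1)p=b$. Put $q=b/p$, so that $a=\frac12(1+q)-p$, and define

$$W=p(1-q),\quad H=q(\tfrac12+p),\quad T=2p+\tfrac12q+pq,\quad E=p(2p+q),$$
$$D=aW-E=p\,[3a-1-(2+a)q].\tag{3}$$

The characteristic polynomial is

$$\Delta(\lambda)=\lambda^3+(c+T)\lambda^2+(cT-D)\lambda+cE .$$

By the Routh-Hurwitz criterion, the state is stable when $Tc^2+(T^2-E-D)c-TD>0$. Since $T^2\ge2E$, this always holds if $D\le0$. If $D>0$, the quadratic has one simple positive root $c_0$, and the state is unstable for $c<c_0$.

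The condition $D>0$ is the known inequality $(3a-1)(1-2a^2)>2b(2+a)^2$. It implies $q<\sqrt2-1$ and $p<1/6$. For small $b$ it defines an interval of $a$ that starts at $\frac13+\frac{14}3b+O(b^2)$ and ends at $1/\sqrt2-O(b)$.

At $c=c_0$ put

$$r=\frac{c}{c+T},\qquad t=1-r,\qquad n=\frac p{T^2}.$$

Then $\Delta=(\lambda^2+\omega^2)(\lambda+T/t)$ with $\omega^2=Er$. The relation $\omega^2=cT-D$ becomes

$$r/t=n\,[a(1-q)-(2p+q)t].\tag{4}$$

## 3. Reductive Perturbative Approach

At threshold the slow mode obeys

$$\dot\Psi=(i\omega+\eta|\Psi|^2+\nu|\Psi|^4+\dots)\Psi .$$

The bifurcation is supercritical if $\mathrm{Re}\,\eta<0$ and subcritical if $\mathrm{Re}\,\eta>0$.

### 3.1 The cubic coefficient

We first write the model as one equation, without approximation. Let $w=X-b=W(1+\xi)$ and $\partial=d/d\tau$. Since $b(m-b)=HW$, the first two equations of (2) give

$$y=m-2b-w+\frac H{1+\xi}-\partial\ln(1+\xi),$$
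$$(\partial+2b)y=2w^2+(4b-m)w+b^2-HW+\partial w+aZ .$$

Substitute the first into the second, apply $\partial+c$, and use $(\partial+c)Z=cX$. The part linear in $\xi$ is a monic cubic operator, so it is $\Delta(\partial)$. Hence

$$\Delta(\partial)\xi+(\partial+c)\Big[\partial(\partial+2b)\big(\ln(1+\xi)-\xi\big)+2W^2\xi^2-H(\partial+2b)\frac{\xi^2}{1+\xi}\Big]=0.\tag{5}$$

The bracket is $\frac12P(\partial)\xi^2+\frac13Q(\partial)\xi^3+\dots$, where

$$P(\lambda)=4W^2-(\lambda+2b)(\lambda+2H),\qquad Q(\lambda)=(\lambda+2b)(\lambda+3H).$$

Introduce

$$e=\frac E{T^2},\quad k=et^2,\quad s=\frac{b+H}T,\quad \beta=\frac bT,\quad \Pi=\frac{P(0)}E=\frac{4p(1-2q)-2q^2}{2p+q},$$

and, for $j=1,2$,

$$A_j=(1+j^2k)(\Pi+j^2r)+2j^2st^2,\qquad B_j=k(\Pi+j^2r)-2sr(1+j^2k).$$

**Proposition 1.** *At every threshold point, with $\xi=\Psi+\Psi^*+\dots$, we have $\mathrm{Re}\,\eta=T\Lambda/[2(1+rk)]$, where*

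$$\Lambda=\Pi B_1-\frac{2A_1B_2+A_2B_1}{6(1+4rk)}+rk-r(1+k)(3s-\beta)-6\beta(s-\beta)t^2.\tag{6}$$

*Proof.* Put $R(\lambda)=(\lambda+c)/(\lambda+c+T)$, and let a subscript $j$ on $P,Q,R$ denote the value at $ij\omega$. Insert

$$\xi=\xi_0|\Psi|^2+(\Psi+\xi_2\Psi^2+\text{c.c.})+\dots$$

into (5). The quadratic terms give $\xi_0=-\Pi$ and $\xi_2=R_2P_2/(6\omega^2)$. The terms in $|\Psi|^2\Psi$ give

$$2i\omega\,\eta=R_1\Big[P_1\Big(\Pi-\frac{R_2P_2}{6\omega^2}\Big)-Q_1\Big].\tag{7}$$

Using $\omega^2=Er$ and $c+T=T/t$, we find

$$R_1=\frac{r(1+k)+i\omega t^2/T}{1+rk},\qquad R_jP_j=\frac{\omega^2A_j+ij\omega TB_j}{1+j^2rk},$$
$$Q_1=6bH-\omega^2+i\omega(2b+3H).$$

The imaginary part of (7) is the assertion. ∎

### 3.2 The nature of the transition

Let $r_2$ be the root in $(0,1)$ of $4r^3-5r^2-6r+5$. This polynomial decreases on $[0,1]$, and $0.66162<r_2<0.66163$. Put

$$K=2(1-r_2)+\frac{4r_2}{1-r_2},\qquad a_*=\frac{K}{2K+2}\approx0.4474,\qquad \varphi=\frac{1+\sqrt5}2 .$$

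**Theorem 1.** *For all sufficiently small $b>0$, $\mathrm{Re}\,\eta$ has exactly three zeros in the instability interval. They are simple, and*

$$a_1=\tfrac13+\tfrac{86}{15}b+O(b^2),\qquad a_2=a_*+O(b),\qquad a_3=\tfrac12+\varphi\,(b/4)^{1/3}+O(b^{2/3}).$$

*The bifurcation is supercritical for $a<a_1$ and for $a_2<a<a_3$. It is subcritical for $a_1<a<a_2$ and for $a>a_3$. At each of the three zeros, $\mathrm{Re}\,\nu<0$.*

*Proof.* We first find where zeros can accumulate. Take any sequence of threshold points with $b\to0$. We have $0<e\le\frac12$, $0<\beta<s\le1$ and $-2q\le\Pi\le2$. Pass to a subsequence on which all quantities converge, with $n$ allowed to tend to infinity. There are four cases.

(a) *$p$ has a positive limit.* Then $q,s,\beta\to0$, $\Pi\to2$ and $e\to\frac12$. By (4), $t$ stays away from $0$. Equation (6) tends to

$$\Lambda=\frac{t^2\,r\,(4r^3-5r^2-6r+5)}{2(1+2rt^2)},\tag{8}$$

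and (4) tends to $a/p=2t+4r/t$ with $a=\frac12-p$. A zero therefore requires $r\to0$ (so $a\to\frac13$) or $r\to r_2$ (so $a\to a_*$).

(b) *$p\to0$ and $n\to0$.* Then $p/T=nT\to0$, so $s\to1$ and $\Pi+2q\to0$. In terms of the limiting value of $q$,

$$r/n\to\tfrac12(1-2q-q^2),\qquad k/n\to q,\qquad \beta/n\to\tfrac12q^2 .$$

Expression (6) vanishes at $r=k=\beta=0$. At $s=1$ its linear part in these variables is $r(1-\Pi)+\frac12k\Pi(\Pi-4)-6\beta$. Hence

$$\Lambda/n\to\tfrac12(1+2q)(1-q)^2>0 .$$

(c) *$p\to0$ and $n$ has a finite positive limit.* Then $T,q,\Pi,e,\beta\to0$ and $s\to1$. By (4), $r$ has a limit in $(0,1)$. Equation (6) tends to

$$\Lambda=r(4r^2-6r+1).\tag{9}$$

A zero requires $r\to r_3=(3-\sqrt5)/4$, for which $t/r=2+\sqrt5=\varphi^3$.

(d) *$p\to0$ and $n\to\infty$.* Then $q,t\to0$ and $\beta/s\to0$. Regard $\Lambda$ as a smooth function of $(t,e,\Pi,s,\beta)$. At $t=0$ it equals $\beta-s(1+\Pi)$, so its limit is negative unless $s\to0$. If $s\to0$, then $\Pi\to2$ and $e\to\frac12$. At $s=\beta=0$ the function is $t^2$ times a smooth factor, whose limit is $-1$ by (8). Thus

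$$\Lambda=-(1+o(1))t^2-(3+o(1))s<0 .$$

Only three accumulation points remain. Near each we use $(r,q)$ as coordinates.

Near the two points of case (a), Eq. (4) determines $p$ as an analytic function of $(r,q)$, with $p>0$ at $q=0$. Near the point of case (c), put $p=q^2\varrho$. Then (4) reads $r/t=2\varrho$ at $q=0$ and determines $\varrho$ analytically.

In all three charts $\Lambda$ is analytic, and $\partial\Lambda/\partial r\ne0$ by (8) and (9). Its zeros therefore form one analytic curve $r=r(q)$ in each chart. Since $b=qp$ or $b=q^3\varrho$, each curve meets every small positive level of $b$ exactly once, and transversally. This gives $a_2$. On the third curve $b=q^3(1+O(q))/(2\varphi^3)$, and $a=\frac12+\frac12q-p$ gives $a_3$.

For the first curve, set $r=0$ in (6):

$$\Lambda=k\Pi\,[\Pi(\tfrac12-k)-2s]-6\beta(s-\beta).$$

Here $p=\frac16+O(q)$, $k=\frac12(1-q)+O(q^2)$ and $s=\frac52q+O(q^2)$. With (8), this gives $\Lambda=\frac52r-4q+\dots$. The curve is $r=\frac85q+O(q^2)$, so it has $r>0$ and consists of true threshold points. Now $D=r(T^2/t-E)=r/18+O(q^2)$, and (3) gives $3a-1=\frac{43}{15}q+O(q^2)$. With $q=6b+O(b^2)$ we obtain $a_1$.

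The sign alternates at simple zeros. It is positive at any fixed $a\in(\frac12,1/\sqrt2)$, by case (b), and this fixes the sign on all four intervals. The sign of $\mathrm{Re}\,\nu$ is established in Appendix A for $a_2$, and in Appendix B for $a_1$ and $a_3$. ∎

The eigenvalues cross the imaginary axis transversally in $c$, the zeros are simple in $a$, and $\mathrm{Re}\,\nu\neq0$. These are the hypotheses of the Bautin bifurcation theorem [Kuznetsov, 2004, Sec. 8.3]. A curve of folds of cycles therefore leaves each of the three points on its subcritical side. Between that curve and $c=c_0$, a stable cycle, an unstable cycle and the stable steady state coexist.

## 4. Steps in the Subcritical Domain

For fixed $a\in(\frac12,1/\sqrt2)$, Eq. (4) gives

$$\frac{c_0}b\to\kappa_0=\frac{2(1-2a^2)}{(2a-1)^2}=\frac1{\rho_0^2}-2,\qquad\text{where}\quad \rho_0=\frac{2a-1}{2(1-a)} .$$

We therefore put $c=\kappa b$ with $\kappa>0$ fixed, and use the slow time $\vartheta=b\tau$.

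We rely on the theorems of Tikhonov [1952] and Fenichel [1979] in the following form. Consider a compact family of equilibria of a fast subsystem, with all eigenvalues in the left half-plane. It persists as an exponentially attracting, locally invariant manifold, whose slow flow is $C^1$-close to the reduced flow. Orbits starting in its basin follow the reduced flow over bounded slow times.

### 4.1 The limiting equation

Where $y>m$, the variable $x$ relaxes to $y/(y-m)$ as $b\to0$. Put $\rho=y/m-1$ and $\zeta=az/m$, and let a prime denote $d/d\vartheta$. The reduced flow is

$$\rho'=\zeta-2\rho-3-1/\rho,\qquad \zeta'=\kappa\,[(1+2\rho_0)(1+1/\rho)-\zeta],\qquad x=1+1/\rho.\tag{10}$$

This is the Liénard equation $\rho''+f\rho'+g=0$, with

$$f=2+\kappa-\rho^{-2},\qquad g=2\kappa(\rho-\rho_0)(\rho+1)/\rho .$$

It contains the nonlinearity to all orders.

**Proposition 2.** *Fix $a\in(\frac12,1/\sqrt2)$, $\kappa<\kappa_0$ and a number $x_{\max}$. For all small $b$, Eq. (1) has no positive nonconstant periodic solution with $x\le x_{\max}$.*

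*Proof.* Write $f=f_0-(\kappa_0-\kappa)$ with $f_0=\rho_0^{-2}-\rho^{-2}$. Since $0<\rho_0<1$, the ratio

$$\frac{f_0}g=\frac1{2\kappa\rho_0^2}\Big(\frac{\rho_0}\rho+\frac{1-\rho_0}{\rho+1}\Big)$$

is decreasing. If $C$ is its value at $\rho_0$, then $f_0\le Cg$ for all $\rho>0$. We also have $(\zeta+\kappa\rho)'=-g$. The field (10), multiplied by $e^{-C(\zeta+\kappa\rho)}$, therefore has divergence

$$e^{-C(\zeta+\kappa\rho)}(Cg-f)\ge(\kappa_0-\kappa)\,e^{-C(\zeta+\kappa\rho)}>0.$$

On a periodic orbit with $x\le x_{\max}$, both $y$ and $z$ are bounded, and $\dot y=O(b)$. Moreover $y\ge m+\delta$ for some fixed small $\delta>0$. Otherwise $y\le m+2\delta$ for a time of order $1/b$, during which $\dot x=y-(y-m)x-bx^2\ge m/2$, which is impossible.

The orbit thus lies on the slow manifold over a fixed compact rectangle in $\rho>0$. The strict divergence inequality persists there for small $b$, and Dulac's criterion excludes the orbit. ∎

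### 4.2 The burst solution

We consider three parameter ranges:

(i) $\frac13<a\le\frac12$, with any $\kappa$;

(ii) $\frac12<a<1/\sqrt2$ and $\kappa<\kappa_0+2$;

(iii) $\kappa<2$ and $1/\sqrt2\le a<1/\sqrt2+\delta_\kappa$, where $\delta_\kappa>0$ is provided by the next proof.

Let $U=-\rho'$ and $\kappa_*=\min(\kappa,2)$.

**Lemma 1.** *In each range there are $A<\kappa_*$ and a function $\hat U(\rho)\ge0$, with $\hat U=A\rho+O(1)$ at infinity, having the following property. Along any solution of (10) that starts with $U>\hat U(\rho)$, $\rho$ decreases to $0$ in finite time and $\zeta$ stays bounded. The bounds are uniform on compact sets of such initial points.*

*Proof.* We have $U'=g-fU$. While $U>0$, this gives

$$-\frac{dU}{d\rho}=\frac gU-f,\qquad \frac{d\zeta}{d\rho}=\frac gU-\kappa .$$

Since $g=O(1/\rho)$ near $0$, it suffices to show that $U$ stays positive and that $U\ge\text{const}/\rho$ near $0$.

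In range (i), $g>0$. Take $\hat U=0$. Then $U$ cannot vanish, and $-dU/d\rho\ge\rho^{-2}-2-\kappa$ gives the bound.

In the other ranges take $\hat U=A\rho(\rho+1)/(\rho+B)$. On $U=\hat U$ we have $(U-\hat U)'=\hat U\mathcal B$, where

$$\mathcal B=\frac{(2-A)(\kappa-A)}A+\frac{2\kappa(B-\rho_0)}{A\rho}+\frac{1-2\kappa B\rho_0/A}{\rho^2}+\frac{AB(1-B)}{(\rho+B)^2}.$$

Suppose that

$$B>0,\qquad 2\kappa B\rho_0<A<\kappa_*,\qquad \mathcal B>0\ \text{ on }(0,\infty).\tag{11}$$

Then $U>\hat U$ persists. For $\rho<\rho_0$ we have $g<0$, so

$$-\frac{dU}{d\rho}\ge \frac g{\hat U}-f=\frac{1-2\kappa B\rho_0/A}{\rho^2}-O(1/\rho),$$

which gives the bound. It remains to satisfy (11).

In range (ii), $2\rho_0^2<1$ and $\kappa\rho_0^2<1$. Take $B=\rho_0$ and any $A\in(2\kappa\rho_0^2,\kappa_*)$.

At $a=1/\sqrt2$ we have $\rho_0^2=\frac12$. For $\kappa<2$ take $A=\kappa/(1+\delta)$ and $B=\rho_0(1-2\delta)$. The first three terms of $\mathcal B$ are

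$$\delta\,[\,2-\kappa-4\rho_0/\rho+\rho^{-2}+O(\delta)(1+\rho^{-2})\,].$$

For small $\delta$ they are positive outside a fixed compact subinterval of $(0,\infty)$. On that subinterval the fourth term dominates. Hence (11) holds. It is an open condition on $\rho_0$, because $\mathcal B$ has a positive limit at infinity and $\rho^2\mathcal B$ has a positive limit at $0$. This defines $\delta_\kappa$. ∎

**Theorem 2.** *Fix $(a,\kappa)$ in one of the ranges (i)–(iii), and let $c=\kappa b$. For all small $b$, Eq. (1) has an orbitally asymptotically stable periodic solution. As $b\to0$, it satisfies*

$$\oint x\,d\tau\sim\frac{J(a)}{bc},\qquad \text{period}\sim\frac{\ln(1/b)}{\min(c,2b)},\qquad \max x\sim\frac{(1-a)(1+e^{-\pi})}{2b},$$

*where $\sim$ means that the ratio tends to $1$, and*

$$J(a)=\frac{1-a}2-\frac{3a-1}2\,\ln\frac{2a}{3a-1}.$$

The proof is in Appendix C.

For $\kappa_0<\kappa<\kappa_0+2$ the burst coexists with the stable steady state. *The hysteresis interval in $c$ thus has width at least $2b$ to leading order.* In range (iii), *stable steps occur although the steady state is linearly stable for every $c$.*

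## 5. Comparison with Earlier Solutions and Experiments

### 5.1 Earlier solutions

Eliminating $x$ requires its relaxation rate $p+q/2$ to dominate both $p+b$ and $c$. This holds for fixed $a>\frac12$. For fixed $a<\frac12$, however, the first two rates have the same limit, and at $a_3$ the ratio $c/T$ tends to $\varphi^{-3}$. The reduced model therefore does not become exact at either end of the central supercritical window.

At $b=10^{-4}$ the leading terms of Theorem 1 place that window at $0.447<a<0.547$, whereas the reduced model gives $0.4713<a<0.512$. Direct substitution of $b=10^{-4}$ and $a=0.53$ in (6) gives $\Lambda\approx-0.28$. The full model is thus supercritical at a point where the reduced one is subcritical.

The two subcritical regions of Bekele & Ananthakrishna [1997] correspond to $a_1<a<a_2$ and $a>a_3$. They report that subcritical behaviour first appears near $a=0.65$, $b=0.01$. At that point the terms of (6), the largest of which is about $0.19$ in size, cancel to about $-0.002$. We have not found a report of the supercritical strip $a<a_1$, whose width is only $16b/15$ to leading order.

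Proposition 2 explains why the truncations fail for $a>\frac12$. The steady state has $x=O(1)$, while every cycle leaves every bounded region as $b\to0$. An expansion about the steady state, of whatever order, has no cycle of bounded size to approximate.

Valsakumar & Ananthakrishna [1983] derived approximate formulas for the step and the period by the relaxation method. We have not compared them term by term with ours, and the leading behaviour may be implicit in them. Theorem 2 adds a proof of existence, stability and asymptotic exactness, together with the ranges beyond threshold.

### 5.2 Experiments

Each of $a$, $b$ and $c$ is a rate constant divided by a multiple of the dislocation velocity $V_m$. At fixed rate constants, Theorem 2 gives a strain step proportional to $V_m^2J(a)$. With $w=(1-a)/(2a)$,

$$dJ/da=w+\tfrac32\ln(1-w)<0 .$$

Both factors therefore increase with stress, in agreement with the trend reported by Zagoruyko *et al.* [1977].

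In physical time the period depends on $V_m$ only through $\ln(1/b)$. This dependence is weak, as observed, but it is increasing. The observed decrease would need rate constants that depend on stress.

## 6. Summary and Discussion

For small $b$, the transition in the full model is successively supercritical, subcritical, supercritical and subcritical as $a$ increases. A quintic equation with a stabilizing last term governs the neighbourhood of each change. In the last interval, at fixed $a>\frac12$, the stable steps are bursts of amplitude of order $1/b$, and Theorem 2 gives their size and period.

Three limitations should be noted.

- Proposition 1 holds for all $b$, but we have not computed how small $b$ must be in the other results.
- The burst is shown to be unique only among nearby orbits.
- For $a_1<a<a_2$, where $c_0$ is of order one, we describe the stable cycle near threshold only close to the two ends of the interval.

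## Appendix A

Here we show that $\mathrm{Re}\,\nu<0$ at $a_2$. Symbols introduced in an appendix are local to it.

Equation (2) and its Hopf point are regular at $b=0$, $a=a_*$, so by continuity it suffices to treat that point. Where $\mathrm{Re}\,\eta=0$, the sign of $\mathrm{Re}\,\nu$ is unchanged by the time change $d\sigma=X\,d\tau$.

Let $\partial=d/d\sigma$, $X=p(1+\xi)$ and $L(\lambda)=\lambda^2+2\lambda+2$. The first two equations of (2) give $L(\partial)\xi=K(1-Z/X)$, where $K=a/p$. The third, with $c/p=2r/t$, then gives

$$(\partial^2+2r)(\partial+2/t)\,\xi+\partial\,[\xi L(\partial)\xi]=0 .$$

Put $F(\lambda)=(\lambda^2+2r)(\lambda+2/t)/\lambda$, $I=|\Psi|^2$ and $\lambda=i\omega+\eta I+\nu I^2$, where now $\omega^2=2r$. Write $\xi=\Psi+\xi_2\Psi^2+\xi_3\Psi^3+\dots+\text{c.c.}$

Since $\mathrm{Re}\,\eta=0$, we have $\partial I=O(I^3)$ and $\lambda^*=-\lambda+O(I^2)$. In particular, the non-oscillating part of $\xi$ is $O(I^3)$. Write $L_j=L(j\lambda)$, $F_j=F(j\lambda)$ and $S=L_{-1}+L_2$. The first three harmonics give

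$$F_1+I\xi_2S+I^2\xi_3\xi_2^*(L_3+L_{-2})=O(I^3),$$
$$F_2\xi_2+L_1+I\xi_3(L_{-1}+L_3)=O(I^2),\qquad F_3\xi_3+\xi_2(L_1+L_2)=O(I).$$

Define

$$G(\lambda)=-\frac{L_1S}{F_2},\qquad h=\xi_3\Big[\xi_2^*(L_3+L_{-2})-\frac{S(L_{-1}+L_3)}{F_2}\Big].$$

Then $F+IG+I^2h=O(I^3)$. With everything evaluated at $\lambda=i\omega$,

$$\eta=-G/F',\qquad \nu=-\big(\tfrac12F''\eta^2+G'\eta+h\big)/F' .$$

The bracket for $r_2$ gives $\omega=1.1503$ and $2/t=5.911$. The remaining arithmetic, to within two units of the last digit, is as follows.

| Quantity | Value | Quantity | Value |
|---|---|---|---|
| $L_1$ | $0.677+2.301i$ | $\xi_2$ | $-0.1735+0.1339i$ |
| $L_2$ | $-3.293+4.601i$ | $\xi_3$ | $0.0524-0.0565i$ |
| $L_3$ | $-9.909+6.902i$ | $G$ | $0.1458-0.7494i$ |
| $F_2$ | $-3.970+10.199i$ | $G'/G$ | $2.611-1.825i$ |
| $F_3$ | $-10.586+18.131i$ | $\eta$ | $0.0634i$ |
| $F'$ | $11.821+2.301i$ | $G'\eta$ | $0.141-0.063i$ |
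| $\frac12F''$ | $1+5.138i$ | $h$ | $0.388-0.258i$ |

Thus $\nu\approx-(0.525-0.341i)/(11.821+2.301i)$, and $-0.04<\mathrm{Re}\,\nu<-0.03$. The vanishing of $\mathrm{Re}\,\eta$ in the table is an independent check on (8).

## Appendix B

Here we show that $\mathrm{Re}\,\nu<0$ at $a_1$ and $a_3$. At these points $\omega/T\to0$, so the Hopf bifurcation is singular. The idea of reading its character from the slow divergence is due to earlier work on planar systems [Krupa & Szmolyan, 2001; Dumortier & Roussarie, 2009; De Maesschalck *et al.*, 2020]. We prove the version that we need.

**Lemma 2.** *Consider*

$$\frac d{d\tau}\,[\ddot u+f(u)\dot u+V(u)]=-\epsilon g(u),$$

*where $f,V,g$ are analytic in $(u,\epsilon)$ and*

$$f(0)>0,\quad V(0)=g(0)=0,\quad g'(0)=1,\quad V'(0)=\epsilon/f(0),\quad V''(0)\ne0 .$$

*Suppose that $\mathrm{Re}\,\eta=0$ for all small $\epsilon>0$. At $\epsilon=0$, let $\ell(u)$ be the root of $\ell^2+f\ell+V'=0$ with $\ell(0)=0$. Let $M=\ell/g$, and define $\bar u=-u+O(u^2)$ by $V(\bar u)=V(u)$. If*

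$$M(u)-M(\bar u)=M_3u^3+O(u^4),\qquad M_3\neq0,$$

*then $\mathrm{Re}\,\nu$ has the sign of $M_3$ for small $\epsilon>0$.*

*Proof.* Let $N=\ddot u+f\dot u+V$. At $\epsilon=0$ the eigenvalues at the origin are $0,0,-f(0)$. There is a centre manifold of any prescribed finite smoothness, with $\epsilon$ as a parameter [Carr, 1981]. The vector field on it is

$$\mathcal X=h(u,N,\epsilon)\,\partial_u-\epsilon g\,\partial_N .$$

The manifold contains all nearby equilibria. Hence $h(0,0,\epsilon)=0$, and at $\epsilon=0$ we have $h=0$ and $h_u=\ell$ on the curve $N=V(u)$.

Give $u,N,\epsilon$ the weights $1,2,2$. Up to terms of higher weight, $h=(N-V_2u^2)/f(0)$, where $V_2=V''(0)/2$ at $\epsilon=0$. We claim that there are polynomials $\Theta$, $\theta$ and $L_j$ such that

$$h_u=\mathcal X\Theta+g\,\theta(N,\epsilon)+L_0(\epsilon)+L_1(\epsilon)u^2+L_2(\epsilon)u^4+(\text{weight}\ge5).\tag{B1}$$

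Indeed, modulo $N-V_2u^2$, each monomial is a multiple of $\epsilon^iu^{2j}$ or of $\epsilon^iuN^j$. The latter equals $\epsilon^igN^j$ up to higher weight. A remaining term $(N-V_2u^2)Y$ equals $\mathcal X\big(f(0)\int Y\,du\big)$, up to terms of higher weight and terms of the same weight with a higher power of $\epsilon$. Finitely many such steps prove (B1).

Set $\epsilon=0$ and $N=V(u)$ in (B1), and divide by $g$. The term $\theta(V(u),0)$ takes the same value at $u$ and $\bar u$. It follows that $L_0(0)=L_1(0)=0$ and $M_3=2L_2(0)$.

Now put $u=\sqrt\epsilon\,\tilde u$, $N=\epsilon\tilde N$ and $\tilde\tau=\sqrt\epsilon\,\tau$. The system becomes smooth in $\sqrt\epsilon$, with frequency bounded away from zero. Its return map on the half-line $\tilde N=0$, $\tilde u=A>0$ is

$$A\mapsto A+C\,\mathrm{Re}\,\nu\,A^5+O(A^6),\qquad C=C(\epsilon)>0 .$$

The divergence formula for the derivative of a return map shows that, over one turn,

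$$\int h_u\,d\tau=6C\,\mathrm{Re}\,\nu\,A^4+O(A^5).$$

The first two terms of (B1) are total time derivatives, so they contribute $O(A^5)$ at fixed $\epsilon$. Therefore

$$6C\sqrt\epsilon\,\mathrm{Re}\,\nu\,A^4=\sum_{j=0}^2\epsilon^jL_j\int\tilde u^{2j}\,d\tilde\tau+\epsilon^{5/2}\mathcal R(A)+O(A^5).$$

The Taylor coefficients in $A$ of $\mathcal R$ and of the integrals, through order four, are bounded as $\epsilon\to0$. The $j$-th integral begins with $c_jA^{2j}$, where $c_j$ has a positive limit.

The coefficients of $A^0$ and $A^2$ show that $L_0$ and $\epsilon L_1$ are $O(\epsilon^{5/2})$. The coefficient of $A^4$ then gives

$$6C\sqrt\epsilon\,\mathrm{Re}\,\nu=\epsilon^2c_2L_2(0)+O(\epsilon^{5/2}).\qquad∎$$

With $u=\ln(1+\xi)$ and time $T\tau$, Eq. (5) has the form required by the lemma. Here $\epsilon=er/t$, and

$$Tf=\frac d{du}\Big[(c+T)\xi+(c+2b)(u-\xi)-\frac{H\xi^2}{1+\xi}\Big],$$
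$$T^2V=\omega^2\xi+2bc(u-\xi)+2W^2\xi^2-\frac{H(c+2b)\xi^2}{1+\xi},$$
$$g=\xi+\frac{2W^2}E\xi^2-\frac{2bH}E\frac{\xi^2}{1+\xi}.$$

Along the first and third curves of Theorem 1, the coefficients of $f,V,g$ are analytic in $q$. Also $\epsilon=Cq+O(q^2)$ with $C>0$, so $\epsilon$ serves as the parameter.

*At $a_1$.* The limits are $f=1+\xi$, $V=\frac12\xi^2$ and $g=\xi+\xi^2$, and $\bar u$ corresponds to $-\xi$. The equation for $M$ is $gM^2+(1+\xi)M+1=0$. It gives $M=-1-\xi^2-\xi^3+O(\xi^4)$, so $M_3=-2$.

*At $a_3$.* With $\hat c=r_3/(1-r_3)$, the limits are

$$f=\hat c+e^{-u},\qquad V=-2\hat c(\cosh u-1),\qquad g=e^u-1,$$

and $\bar u=-u$. The equation for $M$ is

$$(e^u-1)M^2+(\hat c+e^{-u})M=\hat c(1+e^{-u}).$$

Put $w=\tanh(u/2)$ and $j=1-2r_3=1/\varphi$, so that $1-j^2=j$. Solving for $1/M$ gives

$$\frac{4r_3}M=1-jw+\sqrt{(1-jw)^2+4jw\,\frac{1+w}{1-w}}=2+4jw^2+4j(1-j)w^3+O(w^4).$$

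Hence $M_3=-r_3\,j(1-j)<0$. This completes the proof of Theorem 1.

## Appendix C

Here we prove Theorem 2. The region $b\le X\le m$, $y\ge0$, $0\le Z\le m$ is forward invariant. With $v=y-X$ and $Z_f=m^2/(8a)$,

$$\dot v=2(X-m/4)^2+a(Z-Z_f)-2by.\tag{C1}$$

At $b=0$, with $Z$ frozen, $\dot X=X(m-2X-v)$. This fast subsystem has the branch of equilibria

$$\mathcal C:\quad aZ=mX-2X^2,\qquad y=m-X,\qquad m/4<X\le m/2 .$$

The trace there is $-2X$ and the determinant is $X(4X-m)$, so $\mathcal C$ is attracting. It ends in a fold at $Z=Z_f$, $v=m/2$. Since $a>\frac13$, we have $X-Z=X(2X+2a-1)/a>0$ on its closure, so $Z$ increases along it.

Let $\Sigma$ be a small closed disc centred on $\mathcal C$ in the plane $Z=\delta$. We follow the orbits that start in $\Sigma$. The arguments apply to any sequence of initial points as $b\to0$, so all estimates are uniform.

**Step 1: leaving the fold.** The orbit follows $\mathcal C$ into a small closed neighbourhood $\mathcal N$ of the fold, in which $X>Z$. At its first exit from $\mathcal N$, $Z$ tends to $Z_f$. The limit cannot be smaller, by Tikhonov's theorem. It cannot be larger, because (C1) forces an exit in bounded time once $Z-Z_f$ exceeds a positive constant.

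Shift time to the exit and pass to a subsequence. The limit is a nonconstant fast orbit with $Z=Z_f$ that stays in $\mathcal N$ for negative times. On it $\dot v=2(X-m/4)^2$, so it emanates from the fold and $v$ increases strictly from $m/2$. If $v$ were bounded, the orbit would converge to the fold again, which is impossible. Thus $v\to\infty$. Also $X\le m/4$ on this orbit, since $\dot X\le X(m/2-2X)$.

Consequently, for any fixed large $y_1$, the true orbit reaches $y=y_1$ with $Z=Z_f+o(1)$. The passage from $Z=Z_f-\delta$ takes a time $O(\delta/b)$.

**Step 2: arrest.** Set $\vartheta=0$ at that moment. While $y\ge2m$ we have $\dot x\le m-m(x-1)$, so

$$x\le2+(m/b)\,e^{-m\vartheta/b}.$$

The last term has $\vartheta$-integral at most $1$. The exact equations

$$v'=-2v+az+x(2X-m-2b),\qquad z'=\kappa(x-z)$$

therefore give

$$z=z_0e^{-\kappa\vartheta}+O(1),\qquad v=v_0e^{-2\vartheta}+az_0\,\mathcal E(\vartheta)+O(1),$$
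$$\mathcal E(\vartheta)=\int_0^\vartheta e^{-\kappa\vartheta_1-2(\vartheta-\vartheta_1)}\,d\vartheta_1 .$$

Here $z_0\sim Z_f/b$, and the errors are independent of $y_1$.

The function $\mathcal E$ has a single maximum. For a large constant $R$, let $\vartheta_b>1$ solve $az_0\mathcal E=R$. Then $\vartheta_b\sim\ln(1/b)/\kappa_*$. A large $y_1$ keeps $y>2m$ for $\vartheta\le1$, and a large $R$ does so for $1\le\vartheta\le\vartheta_b$.

Since $e^{-\kappa\vartheta}/\mathcal E\to2-\kappa_*$, at time $\vartheta_b$ we have

$$\rho=R/m+O(1),\qquad \zeta=(2-\kappa_*)R/m+O(1).$$

For small $b$ the errors are independent of $R$. Thus $U=\kappa_*\rho+O(1)$. Because $A<\kappa_*$, we can fix $R$ so that this point lies in a fixed compact subset of $U>\hat U$.

**Step 3: slow passage.** Let $x_1$ be any large constant. By Tikhonov's theorem and Lemma 1, the orbit reaches $y=mx_1/(x_1-1)$ after a bounded slow time. There $x=x_1+o(1)$ and $z\le C$, with $C$ independent of $x_1$.

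**Step 4: the rise.** From this point use $\sigma=\int X\,d\tau$. The equations become

$$X_\sigma=m-X-y+\frac yx,\qquad y_\sigma=X-y+\frac{az-y}x,\qquad z_\sigma=\kappa\Big(1-\frac zx\Big).$$

Fix a large $\sigma_1$. While $\sigma\le\sigma_1$ and $x\ge x_1/2$, we have $z\le C+\kappa\sigma_1$. Hence $(X,y)$ stays within $O(1/x_1)+o(1)$ of the solution of the linear system that starts at $(0,m)$:

$$X=\tfrac m2\,[1-e^{-\sigma}(\cos\sigma+\sin\sigma)],\qquad y=\tfrac m2\,[1+e^{-\sigma}(\cos\sigma-\sin\sigma)].\tag{C2}$$

The condition $x\ge x_1/2$ cannot fail. On a short fixed initial interval $y$ decreases, so at $x=x_1/2$ we would have $X_\sigma\ge m/(x_1-1)-o(1)>0$. After that interval, (C2) bounds $X$ away from zero.

This step takes a time at most $2\sigma_1/(bx_1)$. It ends near $(m/2,m/2)$ with $Z=O(b)$. The orbit then follows $\mathcal C$ for a time $O(\delta/b)$ and returns to $\Sigma$ at distance $o(1)$ from its centre. The return map therefore sends $\Sigma$ into itself.

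**Step 5: contraction.** Along $\mathcal C$, the transition from $Z=\delta$ to $Z=Z_f-\delta$ has derivative at most $e^{-C_0/b}$. The constant $C_0>0$ is independent of small $\delta$.

The rest of the orbit, apart from Steps 2 and 3, lies in a fixed bounded region of $(X,y,Z)$. It takes a time $O(\delta+1/x_1)/b$. Choose $\delta$ small and then $x_1$ large. Gronwall's inequality then bounds the expansion on this part by $e^{C_0/(2b)}$.

In Step 2, a time $O(\ln(1/b))$ suffices to reach $x\le3$. During it $y=O(\ln(1/b))$, so the expansion is at most $\exp O(\ln^2b)$.

From then until the end of Step 3, $x$ is bounded and $y-m$ is bounded below by a positive constant. A tangent vector $(\hat x,\hat y,\hat z)$ obeys

$$\dot{\hat x}=-(y-m+2bx)\hat x-(x-1)\hat y,$$
$$\dot{\hat y}=b\,[(2bx-y)\hat x-(x+1)\hat y+a\hat z],\qquad \dot{\hat z}=\kappa b(\hat x-\hat z).$$

Choose a constant $M$ with $M(y-m)\ge y+2bx+\kappa$. The norm $Mb|\hat x|+|\hat y|+|\hat z|$ then grows at a rate $O(b)$. Over a time $O(\ln(1/b)/b)$ this gives only a power of $1/b$. Changing norms and projecting along the flow onto $\Sigma$ also cost only powers of $1/b$.

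The derivative of the return map thus tends to zero uniformly on $\Sigma$. The map has a unique fixed point there, and the corresponding periodic orbit is asymptotically stable.

**Step 6: asymptotics.** The period is $\vartheta_b/b+O(1/b)$. For the fixed orbit just found, the estimates above hold with $\delta$ arbitrarily small and $x_1$ arbitrarily large. The maximum of $X$ is therefore given by (C2) at $\sigma=\pi$.

Steps 2 and 3 contribute $O(\ln(1/b))$ to $\oint X\,d\tau$, and the transitions contribute $O(\delta+1/x_1)/b$. Only $\mathcal C$ contributes in the limit, so

$$bc\oint x\,d\tau=c\oint X\,d\tau\ \longrightarrow\ \int_{\mathcal C}\frac{X\,dZ}{X-Z}=\int_{m/4}^{m/2}\frac{4X-m}{2X+2a-1}\,dX=J(a).\qquad∎$$
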